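\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\title{A necessary and sufficient condition for global existence for the 1D
compressible Euler equation with variable damping coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
We ask which damping coefficients prevent small solutions of the 1D Euler
equation from forming singularities. If the coefficient $a(t)$ is nonincreasing
or satisfies a scale invariant derivative bound, then all small $C^1_b$ data give
global solutions if and only if the attenuation time of sound is bounded by a
multiple of the diffusion length. When this fails, every monotone pressure front
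blows up, whatever its amplitude. For coefficients $a(t,x)$ with scale invariant
bounds, we characterize global existence, uniformly in the initial time, by a
condition along sound rays. We also show that the lower bound
$a\geq(1+t)^{-\mu}$ guarantees global existence for bounded $a(t)$ exactly when
$\mu\leq 1/2$, and for no $\mu>0$ if $a$ may depend on $x$. In particular,
increasing the damping can create singularities.
\end{abstract}

\section{Introduction}

We study the Cauchy problem for the damped compressible Euler equation in
Lagrangian coordinates:
\begin{equation}\label{eq}
\left\{\begin{array}{l}
u_t-v_x=0,\\
v_t+p(u)_x=-a(t,x)v,\\
(u,v)(0,x)=(u_0,v_0)(x).
\end{array}\right.
\end{equation}
The unknowns are the specific volume $u>0$ and the velocity $v$. The pressure is
smooth, with $p'<0<p''$ and $p'(1)=-1$; the main example is
$p(u)=u^{-\gamma}/\gamma$. Throughout, $a\geq0$ is of class $C^1$, and
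$a,a_t,a_x$ are bounded on each strip $[0,T]\times\R$.

For $u_0,v_0\in C^1_b(\R)$ with $\inf u_0>0$, the classical local theory (see
\cite{LY}) gives a $C^1$ solution on a maximal interval $[0,T^*)$, unique in every
domain of determinacy. The functions $u,1/u,v,u_x,v_x$ are bounded on
$[0,T]\times\R$ for $T<T^*$, and one of them becomes unbounded if $T^*<\infty$.
For all solutions considered below, $u,1/u,v$ stay bounded, so that $T^*<\infty$
always means derivative blow-up. We say that \emph{small solutions are global} if
there is $\e_0>0$ such that $T^*=\infty$ whenever
$\|(u_0-1,v_0)\|_{C^1_b}\leq\e_0$. We have three aims.

\medskip
{\bf (I)} For $a=a(t)$, we give an explicit necessary and sufficient condition for
small solutions to be global (Theorems \ref{T1} and \ref{T2}).

{\bf (II)} For $a=a(t,x)$, we give a necessary and sufficient condition for global
existence with a smallness threshold independent of the initial time
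(Theorem \ref{T4}).

{\bf (III)} We decide when a lower bound for $a$ by a power of $t$ or $x$ is enough
for global existence (Theorems \ref{T3} and \ref{T5}).
\medskip

We first review earlier work. Without damping, any compression leads to blow-up
(Lax \cite{Lax}; Chen, Pan and Zhu \cite{CPZ}). With constant positive damping,
small solutions are global and behave diffusively (Hsiao and Liu \cite{HL}). For
$a=\lambda(1+t)^{-\mu}$ with $\lambda>0$ and $\mu\geq0$, Pan \cite{P1,P2} found that
small data global existence holds when $\mu<1$, or $\mu=1$ and $\lambda>2$, and
fails otherwise. Sugiyama \cite{S1,S2} identified the type of blow-up, obtained
sharp lifespans and treated $C^1_b$ data. Crin-Barat, Shou and Zhu \cite{CSZ} prove
global existence in Besov spaces, for general systems, when $1/a(t)$ is monotone
and $\limsup(1/a)'$ is below a small constant. Fujimura and Sobajima \cite{FS}
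allow certain non-smooth coefficients of power type.

Next we turn to coefficients depending on $x$. Blow-up for integrably decaying $a$
is proved in \cite{S1}. The closing remark of that paper expects global existence
if $a\in C^1_b$ and
\begin{equation}\label{conj}
a(t,x)\geq(1+t)^{-\mu}\quad\mbox{or}\quad a(t,x)\geq(1+|x|)^{-\mu},
\qquad 0\leq\mu<1,
\end{equation}
under further conditions which are left open. Chen, Li, Li, Mei and Zhang
\cite{CLLMZ} proved global existence when $a$ is comparable to $(1+t)^{-\mu}$ and
$|a_t|+|a_x|\leq Ca^2$. Sugiyama treated integrable perturbations of a constant
\cite{S3}, and $\lambda(1+t)^{-\mu}$ plus a nonnegative integrable function of $x$
\cite{S4}. Beyond the model families, these results give sufficient conditions
only.

Our condition for $a=a(t)$ is
\begin{equation}\label{crit}
\int_t^\infty\exp\Big(-\frac12\int_t^\tau a\Big)d\tau
\leq C\Big(1+\int_0^t\frac{d\tau}{a(\tau)+(1+\tau)^{-1}}\Big)^{1/2}
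\quad\mbox{for all }t\geq0.
\end{equation}
The left side, $H(t)$, is the time for which a sound wave emitted at time $t$ can
go on steepening. The square root, $L(t)$, is the length over which the past
evolution has smoothed the solution. A disturbance of amplitude $\e$ has slope
about $\e/L(t)$, and it breaks if this exceeds about $1/H(t)$. More damping makes
$H$ smaller, but it makes $L$ smaller too. For this reason global existence is not
monotone in $a$, and \eqref{conj} alone does not imply it.

The necessity of \eqref{crit} follows from the preservation of monotonicity and an
exact formula for the width of a front. For the sufficiency we prove a pointwise
estimate of Bernstein type. We add to the derivatives of the Riemann invariants a
multiple of $v$, in the spirit of hypocoercivity \cite{BZ}, and the energy density
plus or minus its flux divided by the sound speed. The resulting pair obeys a
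maximum principle in both the diffusive and the wave-like regime. We also use the
Riccati equation of \cite{Lax}, its modification for damping from \cite{S1}, the
maximum principle for Riemann invariants of \cite{CLLMZ,S3}, and Datko's way
\cite{Da} of deriving exponential decay from integrability. Invariant regions for
derivatives of Riemann invariants were used without damping by Chen \cite{Ch}, and
monotone data for power law damping appear in \cite{CLLMZ}.

\subsection*{Plan of this paper and notations}

Section 2 deals with $a=a(t)$ and Section 3 with $a=a(t,x)$. The space $C^1_b$
consists of the $C^1$ functions which are bounded together with their first
derivatives. The letter $C$ denotes constants which may change from line to line,
and $f\asymp g$ means $C^{-1}g\leq f\leq Cg$. We put
\begin{gather*}
c=\sqrt{-p'(u)},\qquad \kappa=\frac{p''(u)}{4c^3}>0,\qquad
\eta=\int_u^1c(\xi)\,d\xi,\qquad\partial_\pm=\partial_t\pm c\,\partial_x,\\
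r=v-\eta,\qquad s=v+\eta,\qquad P=cs_x,\qquad Q=-cr_x .
\end{gather*}

\section{The Euler equation with time dependent damping}

In the theorems of this section $a=a(t)$. We define
\begin{gather*}
h(t)=\frac1{a(t)+(1+t)^{-1}},\qquad L(t)=\Big(1+\int_0^th\Big)^{1/2},\\
H(t)=\int_t^\infty\exp\Big(-\frac12\int_t^\tau a\Big)d\tau\in(0,\infty].
\end{gather*}
Global existence will be proved under the hypothesis
\begin{equation}\label{reg}
h'\mbox{ is bounded}\qquad\mbox{or}\qquad h'\geq0\mbox{ on }[0,\infty).
\end{equation}
The first alternative means $|a'|\leq C(a+(1+t)^{-1})^2$. The second holds for
every nonincreasing $a$. We call the data a \emph{front} if $v_0=0$ and $u_0$ is a
positive monotone $C^1$ function with $u_0=u_\pm$ for $\pm x\geq R$, where $R>0$ and
$u_-\neq u_+$ are constants.

\begin{Thm}\label{T1}
Under \eqref{reg}, the following are equivalent.
\begin{itemize}
\item[(a)] Small solutions are global.
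\item[(b)] There is a front for which $T^*=\infty$.
\item[(c)] $\sup_{t\geq0}H(t)/L(t)<\infty$.
\end{itemize}
If they hold, small solutions satisfy, for all $t\geq0$,
\begin{equation}\label{decay}
\|(u-1,v)(t)\|_{L^\infty}+L(t)\|(u_x,v_x)(t)\|_{L^\infty}
\leq C\|(u_0-1,v_0)\|_{C^1_b}.
\end{equation}
\end{Thm}

The blow-up half needs neither \eqref{reg} nor any restriction on the amplitude.
It also shows that the rate in \eqref{decay} is optimal.

\begin{Thm}\label{T2}
Let $a(t)\geq0$ be any $C^1$ function, and let the data be a front with
$\delta=|u_+-u_-|$. Then $u,1/u,v$ are bounded on $[0,T^*)\times\R$, and for
$0\leq t<T^*$
\begin{equation}\label{life}
\|s_x(t)\|_{L^\infty}\geq\frac{\delta}{CL(t)},\qquad
\int_t^{T^*}\exp\Big(-\frac12\int_t^\tau a\Big)d\tau\leq\frac{CL(t)}{\delta}.
\end{equation}
Here $C$ depends only on $p$, $R$ and a compact subinterval of $(0,\infty)$
containing $u_\pm$. In particular, if (c) fails, every front blows up in finite
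time.
\end{Thm}

\begin{Thm}\label{T3}
(i) If $a(t)$ is bounded and $a(t)\geq\lambda(1+t)^{-1/2}$ for some $\lambda>0$,
then small solutions are global. Hypothesis \eqref{reg} is not required.

(ii) For $1/2<\mu<1$ there is a nonincreasing $a\in C^1_b$ with
$(1+t)^{-\mu}\leq a(t)\leq1$ for which every front blows up in finite time.
\end{Thm}

In (ii), small solutions are global both for the smaller coefficient
$(1+t)^{-\mu}$ and for the larger coefficient $1$.

\begin{Remark}{\bf (Examples).}
Let $a=\lambda(1+t)^{-\mu}$ with $\lambda>0$. If $0\leq\mu<1$, or $\mu=1$ and
$\lambda>2$, then $H\asymp(1+t)^\mu$ and $L\asymp(1+t)^{(1+\mu)/2}$. For the other
$\mu\geq1$ and $\lambda$ we have $H=\infty$. This is Pan's threshold. For $\mu<1$,
\eqref{decay} improves the rate $(1+t)^{-\mu}$ of \cite{S1}. For
\[
a(t)=\frac1{1+t}\Big(2+\frac{\beta}{\log(e+t)}\Big),\qquad\beta>2,
\]
$H$ is finite but $H/L\asymp\log(e+t)$, so every front blows up. Thus the
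integrability of $\exp(-\frac12\int_0^ta)$, which is the condition suggested by the
damped Burgers equation, is not sufficient.
\end{Remark}

\subsection{Preliminaries for the proofs}

In this subsection $a$ may depend on $x$. The equations read $\eta_t+cv_x=0$ and
$v_t+c\eta_x=-av$. We have $2c\eta_x=P+Q$, $2cv_x=P-Q$ and $dc/d\eta=2\kappa c$.
Hence
\begin{gather}
\partial_+s=\partial_-r=-\frac a2(r+s),\label{rs}\\
\partial_+\eta=Q,\qquad\partial_+v=-av-Q,\label{ev}\\
\begin{split}
\partial_+P&=\Big(\frac a2+\kappa P\Big)(Q-P)-ca_xv,\\
\partial_-Q&=\Big(\frac a2-\kappa Q\Big)(P-Q)+ca_xv .
\end{split}\label{PQ}
\end{gather}
As usual for $C^1$ solutions, \eqref{PQ} is understood along the characteristics
$dx/dt=\pm c$ (see \cite{LY,S4}). Lax's variable $y=-P/\sqrt c$ satisfies
\begin{equation}\label{y}
\partial_+y=\kappa\sqrt c\,y^2-\frac a2y-\frac{aQ}{2\sqrt c}+\sqrt c\,a_xv .
\end{equation}
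The reflection $(x,v)\mapsto(-x,-v)$ exchanges the two families of
characteristics and maps $(P,Q)$ to $(-Q,-P)$. We therefore carry out most
computations for $\partial_+$ only.

\begin{Lemma}\label{comp}
Let $T<T^*$. Let $w_\pm$ be bounded and continuous on $[0,T]\times\R$ and Lipschitz
along the $\pm$ characteristics. Suppose that, almost everywhere along these,
\[
\partial_\pm w_\pm\leq q_\pm w_\mp+m_\pm w_\pm ,
\]
where $q_\pm,m_\pm$ are bounded and $q_\pm\geq0$. If $w_\pm\leq0$ at $t=0$, then
$w_\pm\leq0$ on $[0,T]\times\R$.
\end{Lemma}

\begin{proof}
Put $N(t)=\sup_x\max\{w_+,w_-,0\}$. Where $w_\pm>0$ we have
$\partial_\pm w_\pm\leq CN$. Thus $N(t)\leq C\int_0^tN$, and $N=0$.
\end{proof}

By \eqref{rs}, the lemma applies to $\pm(s-k,-r-k)$ for any constant $k$. Hence
\begin{equation}\label{max}
\mbox{$s$ and $-r$ stay in any closed interval containing their initial values.}
\end{equation}
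In particular, for data of small amplitude,
$\|(u-1,v)(t)\|_{L^\infty}\leq C\|(u_0-1,v_0)\|_{L^\infty}$.

\begin{Lemma}\label{ric}
Let $z'\geq\kappa_0z^2-bz/2-f$ on $[t_1,t_2]$, where $\kappa_0>0$ is a constant and
$b,f\geq0$ are continuous. Put $A(t)=\exp(\frac12\int_{t_1}^tb)$. If
$z_*=z(t_1)-\int_{t_1}^{t_2}Af>0$, then $\kappa_0z_*\int_{t_1}^{t_2}A^{-1}\leq1$.
\end{Lemma}

\begin{proof}
We have $Az\geq Y$, where $Y(t)=z_*+\kappa_0\int_{t_1}^tA^{-1}(Az)^2>0$. Hence
$(-1/Y)'\geq\kappa_0A^{-1}$, and we integrate.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Suppose first that $u_-<u_+$. Put $\eta_\pm=\eta(u_\pm)$ and
$\Delta=\eta_--\eta_+\asymp\delta$. By \eqref{max}, $s$, $-r$ and $\eta$ stay in
$[\eta_+,\eta_-]$. Thus $u_-\leq u\leq u_+$ and $v$ is bounded. Since $a_x=0$,
\[
\partial_+P=\frac a2Q+\Big(\kappa(Q-P)-\frac a2\Big)P,\qquad
\partial_-Q=\frac a2P+\Big(\kappa(Q-P)-\frac a2\Big)Q .
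\]
Lemma \ref{comp} gives $P,Q\leq0$, and so $u_x\geq0$, for all $t<T^*$.

We now estimate the width of the front. By finite propagation speed,
$(u,v)=(u_\pm,0)$ for $\pm x\geq R+Ct$. With $\bar u=u_\pm$ for $\pm x>0$, set
\[
m(t)=\int_\R x^2u_x\,dx=-2\int_\R x(u-\bar u)\,dx .
\]
Then $m'=2\int v\,dx$. Integrating the momentum equation in $x$, we obtain
\[
m'(t)=2\big(p(u_-)-p(u_+)\big)k(t),\qquad\mbox{where }k'=1-ak,\ k(0)=0 .
\]
Multiplying the equation for $k$ by $k$ gives $\int_0^tak^2\leq\int_0^tk$. Since
$0\leq k(t)\leq t$, it follows that $\int_0^tk^2/h\leq2\int_0^tk$. The
Cauchy--Schwarz inequality now yields $\int_0^tk\leq2\int_0^th$. As
$m(0)\leq R^2\delta$, we conclude that $m(t)\leq C\delta L(t)^2$.

Because $u_x\geq0$, we have $\int_{|x|\geq X}u_x\,dx\leq m(t)/X^2$. Taking $X$ to be
a large constant times $L(t)$, we get
\[
\eta(t,-X)\geq\eta_--\Delta/8,\qquad\eta(t,X)\leq\eta_++\Delta/8 .
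\]
The functions $s$ and $-r$ lie in $[\eta_+,\eta_-]$ and have mean $\eta$. So each
of them decreases by at least $\Delta/2$ on $[-X,X]$. This gives the first
inequality in \eqref{life}, the same inequality for $r_x$, and a point $x_1$ with
$y(t,x_1)\geq\delta/(CL(t))$.

Since $Q\leq0$, \eqref{y} gives $\partial_+y\geq\kappa_0y^2-ay/2$, where $\kappa_0$
is the minimum of $\kappa\sqrt c$ on $[u_-,u_+]$. Lemma \ref{ric} on the
characteristic from $(t,x_1)$ yields the second inequality. The case $u_->u_+$
follows by reflection. \qed

\subsection{A Bernstein type estimate}

\begin{Prop}\label{bern}
Let $a=a(t)$. Let $\nu(t)\geq0$ and $\ell(t)>0$ be locally Lipschitz, let
$g(t)\geq0$ be continuous, and put
\[
\omega=\nu-\frac{\ell'}\ell,\qquad
G(t)=\int_0^t\exp\Big(-\int_\tau^t\omega\Big)g(\tau)\,d\tau .
\]
Suppose that, for some $C_0>0$ and almost all $t\geq0$,
\begin{gather}
\nu\leq a/2,\qquad\nu\ell\leq C_0,\qquad\nu\leq C_0\omega,\label{A1}\\
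(a/2-\nu+\omega)\,\ell\geq1/C_0,\label{A2}\\
\ell\,|\nu'-a\nu|\leq C_0(\omega+\sqrt{a\omega})+g,\qquad G\leq C_0 .\label{A3}
\end{gather}
Then small solutions are global, and \eqref{decay} holds with $\ell$ in place of
$L$.
\end{Prop}

\begin{proof}
Let $|r|,|s|,|P|,|Q|\leq\e$ at $t=0$, with $\e>0$ small. By \eqref{max},
$|v|,|\eta|\leq\e$ for $t<T^*$. Set
\[
j=\frac{p(u)-p(1)}c,\qquad F=jv,\qquad
e_\pm=\frac{v^2}2-\int_1^u\big(p(\xi)-p(1)\big)d\xi\pm F .
\]
Then $|F|\leq C\e|v|$ and $|e_\pm|\leq C\e^2$. In the variables $(\eta,v)$ we have
$dj/d\eta=1-2\kappa j$, so that $\partial_\eta e_+=j+v-2\kappa F$ and
$\partial_ve_+=j+v$. From \eqref{ev} and \eqref{PQ},
\begin{align*}
\partial_+e_+&=-2\Big(\frac a2+\kappa Q\Big)F-av^2,\\
\partial_+(P+\nu v)&=\Big(\frac a2-\nu+\kappa P\Big)(Q-P)-\nu(P+\nu v)
+(\nu'-a\nu+\nu^2)v .
\end{align*}
For $\sigma\in\{1,-1\}$ define
\[
Z_+=\sigma\ell(P+\nu v)+\frac{e_+}\e,\qquad
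Z_-=\sigma\ell(Q+\nu v)+\frac{e_-}\e .
\]
Using $\sigma\ell(Q-P)=Z_--Z_++2F/\e$, we obtain the identity
\begin{equation}\label{Z}
\partial_+Z_+=q\,(Z_--Z_+)-\omega Z_+-\frac{av^2}\e+\mathcal E,
\end{equation}
where
\begin{align*}
q&=\frac a2-\nu+\kappa P-\frac{2\sigma\kappa F}{\e\ell},\\
\mathcal E&=\frac{\omega e_+}\e-\frac{2\nu F}\e+\sigma\ell\nu^2v
+\sigma\ell(\nu'-a\nu)v-\frac{4\sigma\kappa F^2}{\e^2\ell}.
\end{align*}
By \eqref{A1}, $\omega\geq0$ and the first three terms of $\mathcal E$ are at most
$C\omega\e$. By \eqref{A3} and Young's inequality, the fourth is at most
$av^2/(2\e)+C\omega\e+g\e$. By \eqref{A2}, the last is at most
\[
Cv^2/\ell\leq C(a+\omega)v^2\leq av^2/(2\e)+\omega\e
\]
for small $\e$. Hence
\begin{equation}\label{E}
\mathcal E\leq av^2/\e+C_1\omega\e+g\e ,
\end{equation}
with $C_1$ depending only on $p$ and $C_0$.

Fix $M\geq C_1+1$, independent of $\e$, such that $Z_\pm\leq M\e$ at $t=0$ for both
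$\sigma$. There is a constant $M_1$ such that the inequalities
$Z_\pm\leq(M+C_0)\e$, for both $\sigma$, imply
\[
N(t):=\ell(t)\max\{\|P(t)\|_{L^\infty},\|Q(t)\|_{L^\infty}\}\leq M_1\e .
\]
The function $N$ is continuous on $[0,T^*)$ by \eqref{PQ}. Assume that
$N\leq2M_1\e$ on $[0,T]$. Then $|Z_--Z_+|\leq C\e$, and for small $\e$ \eqref{A2}
gives
\[
q\geq\frac a2-\nu-\frac{C\e}\ell
\geq\frac a2-\nu-C\e\Big(\frac a2-\nu+\omega\Big)\geq-C\e\omega .
\]
So replacing $q$ by $\max\{q,0\}$ in \eqref{Z} costs at most $C\e^2\omega\leq\e\omega$.
Put $w_\pm=Z_\pm-(M+G)\e$. Since $G'=g-\omega G$, \eqref{Z} and \eqref{E} give
\[
\partial_+w_+\leq\max\{q,0\}(w_--w_+)-\omega w_+ .
\]
The reflection exchanges $Z_+$ and $Z_-$ and changes the sign of $\sigma$. Thus an
inequality of the same form holds for $\partial_-w_-$. Lemma \ref{comp} yields
$w_\pm\leq0$, and hence $N\leq M_1\e$, on $[0,T]$. By continuity $N\leq M_1\e$ on
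$[0,T^*)$. Therefore $T^*=\infty$ and the stated estimate holds.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

There are arbitrarily small fronts, so (a) implies (b). Theorem \ref{T2} shows that
(b) implies (c). Now assume $H\leq NL$ with a constant $N$. We construct $\nu$ and
$\ell\asymp L$ to which Proposition \ref{bern} applies.

Put $\rho=h/L$. Since $h\leq1+t$, we have $L\leq1+t$, and therefore
\begin{equation}\label{rho}
1-\rho\leq ah\leq1,\qquad L'=\frac\rho2,\qquad\frac{L'}L=\frac{\rho^2}{2h}.
\end{equation}
By \eqref{reg}, $h'\geq-K$ for some $K\geq1$. On $[t,t+h(t)/(2K)]$ we thus have
$a\leq1/h\leq2/h(t)$. This gives $H(t)\geq h(t)/(4K)$, and so
$\rho\leq\bar\rho:=4KN$.

\medskip
\emph{Step 1. The attenuation exceeds the growth of $L$.}
Let $A=\exp(\frac12\int_0^ta)$, $\theta=1/(1+\bar\rho N)$ and
$Y=A^{-1}(L+\bar\rho H)$. Then $\theta Y\leq A^{-1}L\leq Y$. Since
$(A^{-1}H)'=-A^{-1}$,
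\[
Y'\leq A^{-1}(L'-\bar\rho)\leq-A^{-1}L'\leq-\theta YL'/L .
\]
Hence $YL^\theta$ is nonincreasing, and for $t_1\leq t_2$
\begin{equation}\label{datko}
\frac12\int_{t_1}^{t_2}a\geq(1+\theta)\log\frac{L(t_2)}{L(t_1)}+\log\theta .
\end{equation}

\emph{Step 2. Truncation of the damping.}
Choose $\Lambda$ with $\theta\Lambda+\log\theta\geq1$, and then $B$ with
$\log(\sqrt B/2)\geq8K(\Lambda+1)$. Define
\[
\nu=\min\Big\{\frac a2,\ \frac{Bh}{L^2}\Big\}
=\frac1h\min\Big\{\frac{ah}2,\ B\rho^2\Big\}.
\]
We claim that
\begin{equation}\label{block}
L(t_2)=e^\Lambda L(t_1)\quad\mbox{implies}\quad\int_{t_1}^{t_2}\nu\geq\Lambda+1 .
\end{equation}
Where $\rho\leq1/2$, \eqref{rho} gives $\nu h\geq\min\{1/4,B\rho^2\}\geq\rho^2$, so
that $\nu\geq2L'/L$. This proves the claim if $\rho\leq1/2$ throughout
$[t_1,t_2]$. Otherwise let $t_*$ be the first time in $[t_1,t_2]$ with
$\rho\geq1/2$.

If $\rho\geq B^{-1/2}$ on $[t_*,t_2]$, then $\nu=a/2$ there. We use \eqref{datko} on
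$[t_*,t_2]$ and $\nu\geq2L'/L$ on $[t_1,t_*)$, and obtain
$\int_{t_1}^{t_2}\nu\geq(1+\theta)\Lambda+\log\theta\geq\Lambda+1$.

In the remaining case there is a subinterval on which $\rho$ goes from $1/2$ down
to $B^{-1/2}$ and stays between these values. On it $\nu\geq1/(4h)$ and
$(\log\rho)'\geq-(K+\rho^2/2)/h\geq-2K/h$. The integral of $\nu$ over this
subinterval is at least $\log(\sqrt B/2)/(8K)\geq\Lambda+1$. This proves
\eqref{block}.

\medskip
\emph{Step 3. The weight.} Define
\[
\ell(t)=L(t)+\int_t^\infty\exp\Big(-\int_t^\tau\nu\Big)\rho(\tau)\,d\tau .
\]
Consider the interval, possibly empty or unbounded, on which
$e^{n\Lambda}\leq L(\tau)/L(t)<e^{(n+1)\Lambda}$. There the exponential is at most
$e^{-n(\Lambda+1)}$ by \eqref{block}, and the integral of $\rho=2L'$ is at most
$2e^{(n+1)\Lambda}L(t)$. Summing over $n\geq0$, we find $L\leq\ell\leq CL$.
Differentiation gives
\begin{equation}\label{om}
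\omega\ell=\nu\ell-\ell'=\nu L+\rho/2 .
\end{equation}

\emph{Step 4. Verification of the hypotheses.}
Condition \eqref{A1} follows from \eqref{om} and $\nu L\leq B\bar\rho$. If
$\rho\geq(8B)^{-1/2}$, then \eqref{A2} follows from \eqref{om}. If
$\rho<(8B)^{-1/2}$, then $ah\geq1/2$ and $\nu h\leq1/8$, so that
$(a/2-\nu)\ell\geq1/(8\rho)\geq1/4$. Thus \eqref{A2} holds.

For \eqref{A3}, note first that $a\nu\leq B/L^2$, and that by \eqref{om} and
\eqref{rho}
\[
\omega+\sqrt{a\omega}\geq\frac{\rho+\sqrt{ah}}{CL}\geq\frac1{CL}.
\]
Next, $|(h/L^2)'|\leq C(1+|h'|)/L^2$. On the set where $\nu=a/2$ we have
$1-\rho\leq2B\rho^2$. Hence $\rho$ is bounded below there, and
$|a'|\leq(1+|h'|)/h^2\leq C(1+|h'|)/L^2$. It follows that almost everywhere
\[
\ell\,|\nu'-a\nu|\leq C(\omega+\sqrt{a\omega})+C|h'|/L .
\]
If $h'$ is bounded, \eqref{A3} holds with $g=0$. If $h'\geq0$, take $g=Ch'/L$. By
\eqref{om}, $\omega\geq\theta_1L'/L$ for some $\theta_1\in(0,1)$. An integration by
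parts then gives
\[
G(t)\leq\frac C{L(t)^{\theta_1}}\int_0^tL^{\theta_1-1}h'
\leq C\rho(t)+\frac C{L(t)^{\theta_1}}\int_0^t\rho L^{\theta_1-1}L'\leq C .
\]
Proposition \ref{bern} now yields (a) and \eqref{decay}. \qed

\subsection{Proof of Theorem \ref{T3}}

(i) Take $\ell=(T_0+t)^{1/2}$, $\nu=\ell^{-2}$ and $g=0$, with $T_0\geq1$ so large
that $\nu\leq a/4$. Then $\omega=\nu/2$, and \eqref{A1} holds. Condition \eqref{A2}
holds because $a\ell$ is bounded below. Finally $\ell|\nu'|\leq\nu$, and
$\ell a\nu=a\sqrt\nu\leq C\sqrt{a\omega}$ since $a$ is bounded. So \eqref{A3} holds,
and Proposition \ref{bern} applies.

(ii) Let $T_n=2^{n!}$. Choose a nonincreasing $a\in C^1_b$ with $a=1$ on $[0,T_2]$
and $a=T_n^{-\mu}$ on $[T_n+1,T_{n+1}]$ for $n\geq2$. Then
$(1+t)^{-\mu}\leq a\leq1$. Since $h\leq1/a$, for $n\geq3$ we have
\[
L(T_n+1)^2\leq1+T_nT_{n-1}^\mu+T_n^\mu\leq3T_n^{1+1/n},\qquad
H(T_n+1)\geq2T_n^\mu .
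\]
As $\mu>1/2$, the ratio $H/L$ is unbounded, and Theorem \ref{T2} applies. \qed

\section{The Euler equation with time and space dependent damping}

We now measure derivatives at a local length scale. Let $\ell(t,x)$ be a Lipschitz
function on $[0,\infty)\times\R$ with a positive lower bound on each strip
$[0,T]\times\R$, and assume that
\begin{equation}\label{sym}
\sup_{t,x}\big(\ell a+\ell^2(|a_t|+|a_x|)\big)<\infty .
\end{equation}
For $a\in C^1_b$ one can take $\ell=1$. The coefficient may vanish on large sets.
The attenuation times along the two sound rays from $(t,x)$ are
\[
H_\pm(t,x)=\int_0^\infty
\exp\Big(-\frac12\int_0^\tau a(t+\xi,x\pm\xi)\,d\xi\Big)d\tau .
\]
We write
\[
\|(u,v)\|_{t}=\sup_{x\in\R}\big(|u-1|+|v|+\ell\,|u_x|+\ell\,|v_x|\big)(t,x).
\]

\begin{Thm}\label{T4}
Under \eqref{sym}, the following are equivalent.
\begin{itemize}
\item[(a)] There is $\e_0>0$ such that, for every $t_0\geq0$, all $C^1_b$ data given
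at time $t_0$ with $\|(u,v)\|_{t_0}\leq\e_0$ yield a solution on
$[t_0,\infty)\times\R$.
\item[(b)] $\sup_{t,x}(H_++H_-)/\ell<\infty$.
\end{itemize}
If they hold and $\e_0$ is small enough, then
$\|(u,v)\|_t\leq C\|(u,v)\|_{t_0}$ for $t\geq t_0$, with $C$ independent of $t_0$.
\end{Thm}

\begin{Remark}{\bf (Special cases and scope).}
If $a$ and $\ell$ depend on $x$ only, the initial time plays no role, and (b) is an
exact criterion for \eqref{eq}. For $a\in C^1_b(\R)$ and $\ell=1$, it says that
small solutions are global if and only if $\inf_x\int_x^{x+R}a>0$ for some $R$.
This is the geometric control condition known from linear damped waves \cite{RT}.
For $\ell=(1+x^2)^{\mu/2}$ and $a=\lambda/\ell$, with $0\leq\mu\leq1$ and
$\lambda>0$, (b) holds exactly when $\mu<1$ or $\lambda>2$. The coefficients of
\cite{CLLMZ} satisfy (b) with $\ell=(1+t)^\mu$.

When $a$ depends on $t$, (a) asks for more than global existence from $t_0=0$. We
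do not characterize the latter for general $a(t,x)$, and Theorem \ref{T4} does not
contain the result of \cite{S4}.
\end{Remark}

The next theorem shows that Theorem \ref{T3} (i) has no analogue for $a(t,x)$,
even if both inequalities in \eqref{conj} are imposed.

\begin{Thm}\label{T5}
Let $0<\mu<1$ and $1/\mu<q\leq\infty$. There is a smooth coefficient $a$, bounded
together with all its derivatives, such that
\[
a(t,x)\geq\max\{(1+t)^{-\mu},(1+|x|)^{-\mu}\},
\]
and such that $T^*<\infty$ for a sequence of data with
$(u_0-1,v_0)\in C_c^\infty(\R)$ tending to zero in $W^{k,q}(\R)$ for every $k$.
\end{Thm}

The data thus tend to zero in every $C^k_b$. If $\mu>1/2$, they can be taken to
tend to zero in every $L^2$ Sobolev space.

\subsection{Preliminaries for the proofs of Theorems \ref{T4} and \ref{T5}}

Following \cite{S1}, we remove $Q$ from \eqref{y}. Let
$\Theta=\int_u^1\sqrt{c(\xi)}\,d\xi$ and $z=y+a\Theta/2$. By \eqref{ev},
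$\partial_+\Theta=Q/\sqrt c$. Therefore
\begin{equation}\label{z}
\partial_+z=-\frac a2z+\kappa\sqrt c\,\Big(z-\frac{a\Theta}2\Big)^2
+\Big(\frac{a^2}4+\frac{\partial_+a}2\Big)\Theta+\sqrt c\,a_xv .
\end{equation}
For $u$ near $1$ it follows that, with a constant $\kappa_0>0$,
\begin{equation}\label{z2}
\partial_+z\geq\kappa_0z^2-\frac a2z-C(a^2+|a_t|+|a_x|)(|u-1|+|v|).
\end{equation}

For Theorem \ref{T5} we need a profile which describes a diffusion that steepens
in time.

\begin{Lemma}\label{prof}
For $0<\alpha<1$ there is a smooth even function $\Phi$ such that $\Phi''>0$ and
$J:=\xi\Phi'-(1+\alpha)\Phi>0$ on $\R$, and
$\Phi(\xi)=\xi^{1+\alpha}-\xi^{\alpha-1}$ for large $\xi$.
\end{Lemma}

\begin{proof}
Use the given formula for $\xi\geq\xi_0$, where $\xi_0$ is so large that $\Phi''>0$
there. Then $\Phi'>0$ and $J=2\xi^{\alpha-1}$ for $\xi\geq\xi_0$. Extend $\Phi''$ to
a smooth, positive, even function with
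\[
\int_0^{\xi_0}\Phi''\,d\xi=\Phi'(\xi_0),\qquad
\int_0^{\xi_0}\xi\Phi''\,d\xi<J(\xi_0).
\]
This is achieved by placing almost all of the mass near $\xi=0$. Integrating twice
from $\xi_0$, we get an even $\Phi$ with $\Phi'\geq0$ on $[0,\infty)$. There
$J'=\xi\Phi''-\alpha\Phi'\leq\xi\Phi''$, and hence $J>0$ on $[0,\xi_0]$.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}

\emph{(a) implies (b).} Fix $(t_0,x_0)$ and put $m=\e_0/(4\ell(t_0,x_0))$. Take
$\chi\in C_c^\infty(\R)$ with $|\chi|\leq1$ and $|\chi'|\leq1=\chi'(0)$. At time
$t_0$ prescribe
\[
u=1,\qquad v=-\delta\chi\big(m(x-x_0)/\delta\big).
\]
For small $\delta>0$ we have $\|(u,v)\|_{t_0}\leq\e_0$, so the solution is global.
Moreover $z(t_0,x_0)=m$, and $|u-1|+|v|\leq C\delta$ by \eqref{max}.

Fix $T>t_0$. As $\delta\to0$, the plus characteristic from $(t_0,x_0)$ converges on
$[t_0,T]$ to the ray of speed $1$, and the last term in \eqref{z2} tends to zero
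uniformly along it. We apply Lemma \ref{ric}, let $\delta\to0$, and then let
$T\to\infty$. This gives $\kappa_0mH_+(t_0,x_0)\leq1$, that is,
$H_+\leq4\ell/(\kappa_0\e_0)$. The bound for $H_-$ follows by reflection.

\medskip
\emph{(b) implies (a).} Let $H_\pm\leq N\ell$. Choose $K\geq1$ such that
$\ell a\leq K$, and $|d\ell/dt|\leq K$ along every curve of speed at most $2$. Along
such a curve put
\[
S(t_1,t_2)=\int_{t_1}^{t_2}\frac{dt}\ell,\qquad
\Gamma(t_1,t_2)=\frac{\ell(t_2)}{\ell(t_1)}\exp\Big(-\frac12\int_{t_1}^{t_2}a\Big).
\]
Then $S$ is additive, $\Gamma$ is multiplicative, and $\Gamma\leq e^{KS}$.

Consider first a ray of speed $1$. For a time $\ell(t)/(2K)$ after $t$ we have
$a\leq2K/\ell(t)$ on it, so $H_+\geq\ell/(4K)$. The function
$w(t)=\int_t^\infty\exp(-\frac12\int_{t_1}^\tau a)\,d\tau$ satisfies
$w'=-w/H_+\leq-w/(N\ell)$. These two facts give
\[
\Gamma(t_1,t_2)\leq4KNe^{-S(t_1,t_2)/N}\quad\mbox{on rays.}
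\]
Fix $\Lambda$ with $4KNe^{-\Lambda/N}\leq1/4$.

Now let $\e=\|(u,v)\|_{t_0}$ be small. By \eqref{max}, $|u-1|+|v|+|c-1|\leq C\e$ as
long as the solution exists. Compare the plus characteristic and the ray which
start at the same point at time $t_1$, up to the time $t_2$ at which $S=\Lambda$ on
the ray. Write $\ell_1=\ell(t_1)$. On this part of the ray
$e^{-K\Lambda}\leq\ell/\ell_1\leq e^{K\Lambda}$, so $t_2-t_1\leq C\ell_1$. The two
curves therefore stay within distance $C\e\ell_1$. Consequently the values of
$\ell$ on them agree up to a factor $1+O(\e)$, and by \eqref{sym} the values of $a$
differ by $O(\e/\ell_1)$.

For small $\e$, we thus have $\Lambda/2\leq S(t_1,t_2)\leq2\Lambda$ and
$\Gamma(t_1,t_2)\leq1/2$ on the characteristic. Any segment of a characteristic
splits into such pieces and a remainder with $S\leq2\Lambda$. Hence, with
$\theta=(\log2)/(2\Lambda)$,
\[
\Gamma(\tau,t)\leq Ce^{-\theta S(\tau,t)},\qquad
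\int_{t_0}^t\Gamma(\tau,t)\frac{d\tau}{\ell(\tau)}\leq C
\]
on every plus characteristic. By \eqref{z} and \eqref{sym}, $\zeta=\ell|z|$
satisfies along it
\[
\zeta(t)\leq\Gamma(t_0,t)\zeta(t_0)
+C\int_{t_0}^t\Gamma(\tau,t)\big(\e+\zeta(\tau)^2\big)\frac{d\tau}{\ell(\tau)}
\leq C\Big(\e+\sup_{[t_0,t]}\zeta^2\Big).
\]
By continuity $\zeta\leq C\e$ for small $\e$, and hence $\ell|P|\leq C\e$. The
reflection gives $\ell|Q|\leq C\e$. No constant depends on $t_0$. This proves (a)
and the stated estimate. \qed

\subsection{Proof of Theorem \ref{T5}}

As in the classical counterexamples of elliptic regularity theory, we prescribe
the solution and then solve for the coefficient. In a first phase $a\geq1$ and the
solution steepens. In a second phase $a$ is lowered and the solution breaks.

\medskip
\emph{Step 1. An exact solution.} Fix $\alpha>0$ with $2\alpha<\mu-1/q$. With $\Phi$
from Lemma \ref{prof}, put
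\[
W(\tau,x)=\tau^{(1+\alpha)/2}\Phi(x/\sqrt\tau),\qquad d=(\tau+x^2)^{1/2}.
\]
For large $|x|/\sqrt\tau$ we have $W=|x|^{1+\alpha}-\tau|x|^{\alpha-1}$, so $W$ is
smooth on $\{\tau\geq0,\ d>0\}$. Also
$-2W_\tau=\tau^{(\alpha-1)/2}J(x/\sqrt\tau)$. By homogeneity,
\begin{equation}\label{W}
|\partial_\tau^i\partial_x^kW|\leq C_{ik}\,d^{1+\alpha-2i-k},\qquad
W_{xx}\asymp-W_\tau\asymp d^{\alpha-1}.
\end{equation}
Fix $\beta\in(0,1]$ with $W_{xx}\geq-4\beta W_\tau$. Fix $\tau_0\geq2$ such that
$|W_{\tau\tau}|\leq W_{xx}/4$ for $\tau\geq\tau_0-1$.

Let $T$ be large and $\e=T^{\alpha-\mu}$. All constants below are independent of
$T$. For $0\leq t\leq T+1$ and $|x|\leq20T$, set $\tau=\tau_0+\beta(T-t)$ and
\[
\tilde u=1+\e W_x,\qquad\tilde v=-\e\beta W_\tau,\qquad
\tilde a=\frac{c(\tilde u)^2W_{xx}-\beta^2W_{\tau\tau}}{-\beta W_\tau}.
\]
Then $(\tilde u,\tilde v)$ solves the equations in \eqref{eq} with coefficient
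$\tilde a$. By \eqref{W},
\begin{equation}\label{til}
|\tilde u-1|\leq CT^{2\alpha-\mu},\qquad
|\tilde v|+|\tilde u_x|+|\tilde v_x|\leq C\e ,
\end{equation}
and all further derivatives of $\tilde u,\tilde v$ are $O(\e)$. For large $T$ we
have $c(\tilde u)^2\geq1/2$, so $1\leq\tilde a\leq C$. Each derivative of $\tilde a$
is bounded uniformly in $T$, again by \eqref{W}.

\medskip
\emph{Step 2. The coefficient and the data.} Take smooth functions
$0\leq\chi,\psi\leq1$. Let $\chi=1$ on $[-10,10]$, with support in $(-20,20)$. Let
$\psi=0$ on $(-\infty,0]$ and $\psi=1$ on $[t_*,\infty)$, where $t_*\in(0,1)$ will
be fixed independently of $T$. Define
\begin{gather*}
a=1+\chi(x/T)\big\{(1-\psi(t-T))\,\tilde a+\psi(t-T)\,T^{-\mu}-1\big\},\\
(u_0-1,v_0)=\chi(x/T)\,(\tilde u-1,\tilde v)(0,x).
\end{gather*}
Then $a\geq1$ for $t\leq T$, and $a\geq T^{-\mu}$ everywhere. Thus
$a\geq(1+t)^{-\mu}$. The bounds for $a$ and $a_x$ do not depend on $t_*$. The
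$W^{k,q}$ norm of $(u_0-1,v_0)$ is $O(T^{2\alpha-\mu+1/q})$, which tends to zero.

\medskip
\emph{Step 3. Blow-up.} Suppose that $T^*>2T$. By \eqref{max},
$|u-1|+|v|\leq CT^{2\alpha-\mu}$, and so $1/2\leq c\leq2$. By uniqueness,
$(u,v)=(\tilde u,\tilde v)$ for $t\leq T$ and $|x|\leq10T-2t$. Since $W$ is even in
$x$,
\[
P(T,0)=-c_1\e,\qquad c_1=W_{xx}(\tau_0,0)>0 .
\]
By \eqref{ev} and \eqref{PQ}, the derivatives of $v,P,Q$ along the respective
characteristics are bounded by $C(V+V^2)$, where $V=|v|+|P|+|Q|$. From \eqref{til}
and Gronwall's inequality, $V\leq C\e$ for $T\leq t\leq T+1$ and $|x|\leq10T-2t$.
Hence $|\partial_+P|\leq C\e$ there, with $C$ independent of $t_*$. We fix $t_*$ so
small that $P\leq-c_1\e/2$ at time $t_1=T+t_*$ on the plus characteristic from
$(T,0)$.

For $t_1\leq t\leq t_1+T^\mu\leq2T$, this characteristic lies in the region where
$a\equiv T^{-\mu}$. Since $T^{-\mu}=o(\e)$, we have $z(t_1)\geq c_1\e/4$, and
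\eqref{z2} gives
\[
\partial_+z\geq\kappa_0z^2-\tfrac12T^{-\mu}z-CT^{-2\mu}.
\]
Apply Lemma \ref{ric} on $[t_1,t_1+T^\mu]$. There $1\leq A\leq e^{1/2}$ and
$z_*\geq c_1\e/4-CT^{-\mu}\geq c_1\e/8$. We obtain $T^\alpha=\e T^\mu\leq C$, which
is false for large $T$. Hence $T^*\leq2T$.

\medskip
\emph{Step 4. A single coefficient.} Carry out the construction with $T=T_n=10^n$
for all large $n$, translated by $30T_n$ in $x$. The $n$th coefficient equals $1$
outside the strip $10T_n\leq x\leq50T_n$, and these strips are disjoint. So they
combine into one smooth coefficient $a\geq(1+t)^{-\mu}$ which is bounded with all
its derivatives. On the $n$th strip we also have
$a\geq T_n^{-\mu}\geq(1+|x|)^{-\mu}$. Outside that strip, Step 3 used only
$a\geq0$. Therefore the $n$th data blow up by time $2T_n$. \qed

\begin{thebibliography}{99}

\bibitem{BZ} K. Beauchard and E. Zuazua, Large time asymptotics for partially
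dissipative hyperbolic systems, Arch. Ration. Mech. Anal. {\bf 199} (2011)
pp. 177--227.

\bibitem{Ch} G. Chen, Optimal time-dependent lower bound on density for classical
solutions of 1-D compressible Euler equations, Indiana Univ. Math. J. {\bf 66}
(2017) pp. 725--740.

\bibitem{CPZ} G. Chen, R. Pan and S. Zhu, Singularity formation for the
compressible Euler equations, SIAM J. Math. Anal. {\bf 49} (2017) pp. 2591--2614.

\bibitem{CLLMZ} S. Chen, H. Li, J. Li, M. Mei and K. Zhang, Global and blow-up
solutions for compressible Euler equations with time-dependent damping,
J. Differential Equations {\bf 268} (2020) pp. 5035--5077.

\bibitem{CSZ} T. Crin-Barat, L.-Y. Shou and Q. Zhu, Long-time dynamics of partially
dissipative hyperbolic systems with non-autonomous coefficients, arXiv:2609.11329.

\bibitem{Da} R. Datko, Uniform asymptotic stability of evolutionary processes in a
Banach space, SIAM J. Math. Anal. {\bf 3} (1972) pp. 428--445.

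\bibitem{FS} T. Fujimura and M. Sobajima, Asymptotic behavior of solutions to the
one-dimensional $p$-system with time-dependent non-smooth damping,
arXiv:2611.25782.

\bibitem{HL} L. Hsiao and T.-P. Liu, Convergence to nonlinear diffusion waves for
solutions of a system of hyperbolic conservation laws with damping, Comm. Math.
Phys. {\bf 143} (1992) pp. 599--605.

\bibitem{Lax} P. D. Lax, Development of singularities of solutions of nonlinear
hyperbolic partial differential equations, J. Math. Phys. {\bf 5} (1964)
pp. 611--613.

\bibitem{LY} T.-T. Li and W.-C. Yu, Boundary Value Problems for Quasilinear
Hyperbolic Systems, Duke Univ., Durham, 1985.

\bibitem{P1} X. Pan, Global existence of solutions to 1-d Euler equations with
time-dependent damping, Nonlinear Anal. {\bf 132} (2016) pp. 327--336.

\bibitem{P2} X. Pan, Blow up of solutions to 1-d Euler equations with
time-dependent damping, J. Math. Anal. Appl. {\bf 442} (2016) pp. 435--445.

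\bibitem{RT} J. Rauch and M. Taylor, Exponential decay of solutions to hyperbolic
equations in bounded domains, Indiana Univ. Math. J. {\bf 24} (1974) pp. 79--86.

\bibitem{S1} Y. Sugiyama, Singularity formation for the 1D compressible Euler
equation with variable damping coefficient, arXiv:1703.09821.

\bibitem{S2} Y. Sugiyama, Remark on global existence of solutions to the 1D
compressible Euler equation with time-dependent damping, arXiv:1909.05683.

\bibitem{S3} Y. Sugiyama, Global existence and blow-up for the 1D damped
compressible Euler equations with time and space dependent perturbation,
arXiv:2212.11072.

\bibitem{S4} Y. Sugiyama, Global existence for the 1D compressible Euler equations
with time-decaying damping and spatial perturbations, arXiv:2611.24337.

\end{thebibliography}

\end{document}
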